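\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{On Legendrian Graphs with Trivial Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of O'Donnol and Pavelescu that the graphs without a $K_4$ minor are exactly those having a Legendrian embedding in $(\R^3,\xi_{std})$ in which each cycle is an unknot with $tb=-1$ and $rot=0$.
The obstruction is an identity satisfied by every quadratic form.
The embedding is built by an induction whose main step doubles an edge by adding a small quartic polynomial to its front.
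\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In this paper we simplify the proof of a basic result on Legendrian graphs in $\R^3$ with its standard contact structure.
Call a Legendrian unknot \emph{trivial} if it has $tb=-1$ and $rot=0$.
No Legendrian unknot has larger $tb$.
O'Donnol and Pavelescu determined when all the cycles of a graph can be made trivial at once.

\begin{theorem}[\cite{OP1}]\label{main}
For a graph $G$, the following are equivalent:
\begin{enumerate}
\item in some Legendrian embedding of $G$ in $(\R^3,\xi_{std})$, every cycle is a trivial unknot;
\item $K_4$ is not a minor of $G$.
\end{enumerate}
\end{theorem}

Their obstruction applies to all knot types whose maximal Thurston-Bennequin number is odd. We prove it in the following form.

\begin{theorem}[\cite{OP1}]\label{odd}
If $K_4$ is a minor of $G$, then every Legendrian embedding of $G$ has a cycle with even $tb$.
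In particular, the cycles cannot all be maximal $tb$ representatives of knot types with odd maximal $tb$.
\end{theorem}

The obstruction has several proofs, each of which counts crossings in a diagram.
The one in \cite{OP1} compares an arbitrary front of $K_4$ with a model front.
In \cite{OP2}, O'Donnol and Pavelescu showed that the $3$-cycles and the $4$-cycles of a Legendrian $K_4$ have the same total $tb$; see \cite{CS} for generalizations.
In \cite{IKNT}, Inoue, Kimura, Nikkuni and Taniyama deduced $(1)\Rightarrow(2)$ from a parity statement about plane immersions of $K_4$.
We obtain the identity of \cite{OP2} without a diagram, from the bilinearity of the linking number.
The pairing involved is the Seifert form of the ribbon of the graph, see \cite{BI} for ribbons.
Seifert forms were applied to spatial $\theta$-graphs and $K_4$ by Kauffman, Simon, Wolcott and Zhao \cite{KSWZ}.

The larger saving is in $(2)\Rightarrow(1)$, for which the only earlier proof we know is the original one.
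(An analogue for rotation numbers of plane immersions is \cite[Theorem 1.15]{IKNT}.)
That proof cuts $G$ into blocks and draws each block in nested layers of paths.
Three separate arguments, each producing a $K_4$, then show that the paths do not overlap, that they exhaust the block, and that no cycle is stabilized.
We keep its goal, a front with no crossings in which every cycle has two cusps, but reach it by adding one edge or vertex at a time.
Each step is local and visibly preserves the shape of the cycles.
The induction follows the classical series-parallel reduction, see \cite{Di, Du}, and we prove the one lemma of Dirac that it requires.

Section \ref{backg} contains this lemma and our notation.
In Section \ref{graphs}, we recall the invariants and compute them for a cycle with two cusps.
In Section \ref{maxtb}, we prove both theorems.
Only definitions are taken from \cite{OP1}.

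\section{Background}\label{backg}

\subsection{Abstract Graphs}
Graphs are finite and may have loops and parallel edges; a graph with neither is \emph{simple}.
The \emph{minors} of $G$ are the graphs obtained from its subgraphs by contracting edges.

It is standard that a graph with a $K_4$ minor contains a subdivision of $K_4$.
Indeed, such a subdivision survives when the contraction of an edge $e$ is undone.
At most three of its edges meet the contracted vertex, so some end of $e$ receives at most one of them, and that edge, if present, can be prolonged along $e$.

The next lemma is due to Dirac \cite{Di}.
The extremal choice in the proof is borrowed from the theory of non-separating cycles, see \cite{TT}.

\begin{lemma}\label{dirac}
A nonempty simple graph $G$ in which every vertex has valence at least three has a $K_4$ minor.
\end{lemma}

\begin{proof}
We may assume $G$ is connected.
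Deleting one vertex leaves all valences at least two, and so leaves a cycle.
Hence there is a maximal nonempty set of vertices $S$ such that $S$ spans a connected subgraph and $G-S$ contains a cycle $C$.
Let $N$ be the set of vertices outside $S$ adjacent to $S$.
By maximality, each vertex of $N$ lies on every cycle of $G-S$.

Pick $u\in N$.
Then $G-S-u$ is a forest containing $C-u$, so it has two vertices of valence at most one.
These have valence at most two in $G-S$, so they belong to $N$.
Thus three vertices of $C$ are adjacent to $S$.
Contracting $S$ to a point and $C$ to a triangle on these three vertices exhibits $K_4$.
\end{proof}

\subsection{Legendrian Curves}
A curve in $\R^3$ is \emph{Legendrian} if it is tangent to $\xi_{std}=\ker(dz-y\,dx)$.
Its \emph{front} is its projection to the $xz$-plane, where $y$ appears as the slope.
At a crossing of fronts the strand of smaller slope is nearer the viewer.
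So the crossing is negative exactly when one strand runs to the right and the other to the left.

If $f$ is $C^1$ on $[a,b]$ and piecewise smooth on $(a,b)$, its graph is the front of the Legendrian arc
\[
\Lambda_f=\{(x,f'(x),f(x)) : a\le x\le b\}.
\]
The tangent vector of $\Lambda_f$ is $(1,f'',f')$.
Thus two such arcs leaving a point on the same side have different tangents exactly when the second derivatives there differ.

\section{Legendrian graphs and their cycles}\label{graphs}

\begin{definition}[\cite{OP1}]
A \emph{Legendrian graph} is a graph $L$ embedded in $\R^3$ with smooth Legendrian edges, such that the outward unit tangent vectors at each vertex are distinct. Opposite vectors are allowed.
\end{definition}

Each contact plane projects isomorphically to the $xy$-plane.
Therefore the $xy$-projection of $L$ is locally one-to-one, even at the vertices.
By compactness, $L$ is disjoint from its vertical translate $L^+=L+(0,0,\ep)$ for all small $\ep>0$.

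For an oriented cycle $K$ of $L$, the \emph{Thurston-Bennequin number} is $tb(K)=lk(K,K^+)$.
The \emph{rotation number} $rot(K)$ is the winding number of the tangent vector of the $xy$-projection of $K$, where at a corner the vector turns through the smaller angle.

The usual front of the trivial unknot has two cusps and no crossings.
We check that corners at the vertices do not change its invariants.

\begin{lemma}\label{eye}
Suppose a cycle of a Legendrian graph has the form $K=\Lambda_f\cup\Lambda_g$, where $f$ and $g$ are defined on $[a,b]$ and $f<g$ on $(a,b)$.
Then $K$ is a trivial unknot.
\end{lemma}

\begin{proof}
The front is a simple closed curve, so $K$ is unknotted.
Orient $\Lambda_f$ to the right and $\Lambda_g$ to the left, and let $h=g-f$, so that $h(a)=h(b)=0$.
As the $xy$-projection is locally one-to-one, $h'$ has no zeros in $(a,b)$ near $a$ or $b$.
Hence $h'>0$ just after $a$ and $h'<0$ just before $b$.

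The fronts of $K$ and $K^+$ meet only where $g=f+\ep$.
For small $\ep$ this gives exactly two crossings, both between strands running in opposite directions.
So $tb(K)=-1$.

In the $xy$-plane, the tangent points to the right along $\Lambda_f$ and to the left along $\Lambda_g$.
At both $a$ and $b$ the curve arrives on the branch with larger $y$ and leaves on the branch with smaller $y$, so the tangent turns through $-\partial_y$.
It never points along $+\partial_y$, so $rot(K)=0$.
\end{proof}

\section{Non-realization and realization of maximal $tb$}\label{maxtb}

We start with the obstruction. The following identity was first proved in \cite{OP2}.

\begin{lemma}\label{seven}
In a Legendrian embedding $L$ of a subdivision of $K_4$, the four cycles coming from triangles have the same total $tb$ as the three cycles coming from quadrilaterals.
\end{lemma}

\begin{proof}
Since $L$ and $L^+$ are disjoint, $lk(\alpha,\beta^+)$ is a bilinear form on $H_1(L;\Z)$.
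Put $q(\alpha)=lk(\alpha,\alpha^+)$, so that $q=tb$ on cycles.
Expanding both sides gives
\[
q(\alpha)+q(\beta)+q(\gamma)+q(\alpha+\beta+\gamma)
=q(\alpha+\beta)+q(\beta+\gamma)+q(\gamma+\alpha).
\]
Number the vertices of $K_4$ from $0$ to $3$, and let $\alpha,\beta,\gamma$ be the oriented triangles $012$, $023$, $031$.
Their sum is the triangle $123$, and their pairwise sums are the quadrilaterals $0123$, $0231$, $0312$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
Apply Lemma \ref{seven} to a subdivision of $K_4$ in $G$.
A sum of four odd integers cannot equal a sum of three odd integers.
\end{proof}

Since $-1$ is odd, this proves $(1)\Rightarrow(2)$ in Theorem \ref{main}.
For the converse we name the property to be carried through the induction.

\begin{definition}
A Legendrian graph without loops is \emph{neat} if
\begin{enumerate}
\item[(a)] each edge is $\Lambda_f$ for a polynomial $f$ on some interval,
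\item[(b)] the front projection is one-to-one on the graph, and
\item[(c)] each cycle splits into two paths on which $x$ is strictly monotone.
\end{enumerate}
\end{definition}

By (a) and (c), a cycle of a neat graph has the form $\Lambda_f\cup\Lambda_g$, and by (b) one of the two functions exceeds the other away from the endpoints.
So all cycles of a neat graph are trivial unknots, by Lemma \ref{eye}.
Note also that, by (b), a small disk around a vertex in the front meets only the edges at that vertex.

\begin{theorem}\label{realize}
If $K_4$ is not a minor of $G$, then $G$ has a Legendrian embedding whose front has no crossings and whose cycles are all trivial unknots.
\end{theorem}

\begin{proof}
Suppose first that $G$ has no loops.
We find a neat embedding by induction on the total number of vertices and edges, starting from the empty graph.
By Lemma \ref{dirac}, one of three cases occurs.
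In each case we begin with a neat embedding of a smaller loopless minor of $G$.

\smallskip
\textit{Case 1} ($G$ has parallel edges $e$ and $e'$).
Embed $G-e'$, with $e=\Lambda_f$ over $[a,b]$.
Let $e'=\Lambda_{f_\ep}$, where
\[
f_\ep(x)=f(x)+\ep(x-a)^2(b-x)^2, \qquad \ep>0.
\]
Then $e'$ has the same endpoints as $e$, has different tangents there, and lies above $e$ in between.

If another edge $\Lambda_g$ leaves the left endpoint of $e$ to the right, then $g-f$ vanishes to order exactly two at $a$.
So $|g-f|\ge\kappa(x-a)^2$ near $a$ for some $\kappa>0$.
Once $\ep(b-a)^2<\kappa$, we have $f_\ep''(a)\neq g''(a)$, and $f_\ep\ne g$ on an interval $(a,a+\eta]$ independent of $\ep$.
The same holds at $b$.
Over $[a+\eta,b-\eta]$, the graph of $f$ is at positive distance from the fronts of all other edges and vertices.
Thus for small $\ep$ we have a Legendrian graph satisfying (a) and (b).
A new cycle is either $e\cup e'$ or an old cycle with $e$ replaced by $e'$, so (c) holds too.

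\smallskip
\textit{Case 2} ($G$ is simple and has a vertex $v$ of valence two).
Merge the two edges at $v$ into one edge, which may be parallel to another but is not a loop.
Embed the resulting graph, and place $v$ at an interior point of the merged edge.

\smallskip
\textit{Case 3} ($G$ has a vertex $v$ of valence at most one).
Embed $G-v$.
If $v$ is isolated, place it over any point off the front.
Otherwise let its neighbor be $u=(x_0,y_0,z_0)$.
Choose $c$ so that $2(c-1)>g''(x_0)$ for every arc $\Lambda_g$ of the graph leaving $u$ to the right.
Writing $t=x-x_0$, attach the edge $\Lambda_p$, where
\[
p=z_0+y_0t+ct^2,\qquad 0\le t\le\delta .
\]
Its tangent at $u$ is new.
For small $\delta$ its front stays close to $u$ and above all those arcs, so it meets the old front only at $u$.
No cycle is created, and the induction is complete.

\smallskip
If $G$ has loops, embed the rest of $G$ neatly and add the loops one at a time.
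A loop at $u$ is attached as in Case 3, with $\delta<1$ and with $\Lambda_p$ replaced by $\Lambda_{p_-}\cup\Lambda_{p_+}$, where
\[
p_\pm=p\pm t^2(\delta-t)^{3/2}.
\]
These functions are smooth at $t=0$, with distinct second derivatives $2c\pm2\delta^{3/2}>2(c-1)$, and both are at least $p-t^2$.
So again the tangents are new, and for small $\delta$ the old front is met only at $u$.
The two arcs join smoothly at $t=\delta$: all coordinates are polynomials in $s=\pm\sqrt{\delta-t}$, and $dy/ds=-\frac32\delta^2\ne0$ at $s=0$.
The loop is the only new cycle, and it is a trivial unknot by Lemma \ref{eye}.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
Theorems \ref{odd} and \ref{realize} show that parity is the whole obstruction.
If some Legendrian embedding of $G$ has odd $tb$ on every cycle, then another has a front without crossings and only trivial unknots as cycles.
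\end{remark}

\begin{thebibliography}{9}

\bibitem{BI} S. Baader and M. Ishikawa, \emph{Legendrian graphs and quasipositive diagrams}, Ann. Fac. Sci. Toulouse Math. \textbf{18} (2009), 285--305.

\bibitem{CS} T. Chau and T. Shah, \emph{On Legendrian Thurston-Bennequin-symmetrical graphs}, arXiv:2603.28487 (2026).

\bibitem{Di} G. A. Dirac, \emph{A property of $4$-chromatic graphs and some remarks on critical graphs}, J. London Math. Soc. \textbf{27} (1952), 85--92.

\bibitem{Du} R. J. Duffin, \emph{Topology of series-parallel networks}, J. Math. Anal. Appl. \textbf{10} (1965), 303--318.

\bibitem{IKNT} A. Inoue, N. Kimura, R. Nikkuni and K. Taniyama, \emph{Crossing numbers and rotation numbers of cycles in a plane immersed graph}, arXiv:2205.01013 (2022).

\bibitem{KSWZ} L. Kauffman, J. Simon, K. Wolcott and P. Zhao, \emph{Invariants of theta-curves and other graphs in $3$-space}, Topology Appl. \textbf{49} (1993), 193--216.

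\bibitem{OP1} D. O'Donnol and E. Pavelescu, \emph{On Legendrian graphs}, Algebr. Geom. Topol. \textbf{12} (2012), 1273--1299; arXiv:1108.2281.

\bibitem{OP2} D. O'Donnol and E. Pavelescu, \emph{The total Thurston-Bennequin number of complete and complete bipartite Legendrian graphs}, arXiv:1507.07065 (2015).

\bibitem{TT} C. Thomassen and B. Toft, \emph{Non-separating induced cycles in graphs}, J. Combin. Theory Ser. B \textbf{31} (1981), 199--224.

\end{thebibliography}

\end{document}
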